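\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pdv}{P_{\text{delay}}}
\newcommand{\Pt}{P_{\text{tot}}}
\newcommand{\Pch}{P_{\text{ch}}}
\newcommand{\dch}{d_{\text{ch}}}
\newcommand{\rmax}{r_{\max}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{note}{Remark}

\title{A Short Proof of the Optimal High-SNR Error Exponent for Bursty and Delay-Limited Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the theorem of Kittipiyakul, Elia, and Javidi on the optimal high-SNR error exponent of an outage-limited link whose bits arrive at random and must be decoded by a deadline. The difficulty in that theorem is the probability of delay violation in a queue with batch service. We bound this probability from both sides, at every SNR, by counting the batches available to bits that share a deadline. The lower bound involves only the arrival distribution of a single timeslot. As a result, the proof needs no large deviations principle, no comparison between arrival phases, and no comparison between a typical bit and the last bit of its timeslot. All three regimes of the theorem follow, with a growth assumption on the source removed. The proof also covers sources for which no rate balances the delay and channel exponents exactly.
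\end{abstract}

\section{Introduction}

This work revisits the high signal-to-noise-ratio (SNR) analysis of Kittipiyakul, Elia, and Javidi \cite{KEJ}, which concerns the following system:
\begin{itemize}
\item In each timeslot, a random amount of data joins an unlimited first-come-first-served (FCFS) buffer.
\item Once every $T$ timeslots, the oldest $RT$ bits are encoded and sent over a fading channel. They are decoded $T$ timeslots later.
\item The transmitter has no channel knowledge and never retransmits, and $R$ and $T$ are fixed in advance.
\item A bit is lost if it is decoded wrongly, or if it is decoded more than $D$ timeslots after it arrived.
\end{itemize}

A higher rate drains the buffer faster but makes outage more likely. A longer block gains diversity but uses more of the delay budget. The main theorem of \cite{KEJ} finds the best compromise as the SNR grows. Our goal is to prove that theorem by a much shorter route.

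\subsection{Prior Work and Our Contribution}

Queues and fading channels have been studied jointly with channel knowledge at the transmitter \cite{BerryGallager,Negi} and with retransmission \cite{Bettesh}. The setting with neither, at a fixed finite delay bound, is that of \cite{KEJ} and its conference version \cite{KEJconf}. There the channel enters only through its diversity-multiplexing tradeoff (DMT) \cite{ZhengTse}, so nearly all of the proof concerns the queue. We know of no proof of the theorem other than that of its authors.

A second group of works treats queues fed by many sources. The overflow exponent under constant service is found in \cite{BotDuf,CouWeb,BigQueues}, and sharp asymptotics for the fraction of lost traffic are derived in \cite{LikMaz} from local limit theorems. The proof in \cite{KEJ} reduces delay violation to an overflow problem of this kind. Its delay exponent \cite[Lemma~2]{KEJ} rests on four auxiliary results:\footnote{Statement and appendix numbers refer to the arXiv version of \cite{KEJ}.}
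\begin{enumerate}
\item the G\"artner--Ellis theorem for sums of arrivals \cite[Proposition~1]{KEJ};
\item a comparison of queue-length tails across the $T$ arrival phases, which identifies a dominant phase \cite[Lemma~3]{KEJ};
\item a truncation argument that replaces a typical bit by the last bit of its timeslot, under a growth condition on the scaling of the source \cite[Lemma~4]{KEJ};
\item an upper bound on the tail of the queue length \cite[Lemma~5]{KEJ}.
\end{enumerate}

We avoid the reduction to overflow by two observations. First, we average over the $T$ timeslots whose bits have the same \emph{last admissible batch}. One event then covers the delay violations of all phases, and step~2 is not needed. Second, if \emph{every} timeslot of a suitable window is slightly overloaded, then a fixed fraction of the bits in its final timeslot is late. This removes step~3 together with its growth condition. It also reduces step~1 to a one-sided estimate for one timeslot, which we prove directly. Of step~4 we keep the Chernoff bound and a geometric series.

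The tools are classical. Looking back to the last time the buffer was empty goes back to Loynes \cite{Loynes}, and comparing demand with the service available before a deadline is standard in real-time scheduling \cite{Baruah}. Summing Chernoff bounds over windows is the method of \cite{BotDuf,CouWeb,BigQueues,KEJ} and of stochastic network calculus \cite{Fidler}. Our single-timeslot estimate is the usual tilting argument behind the G\"artner--Ellis theorem \cite[Sec.~2.3]{Dembo}, written as one pointwise inequality. On the channel side, Khisti and Draper \cite{Khisti} obtain a converse from a window in which every block is in outage by a margin, a device analogous to our second observation. Our contribution is the two-sided bound of Lemma~\ref{lem:count} and the proof built on it.

\subsection{Overview of the Results}

The theorem distinguishes three regimes, according to how fast the source becomes smooth as the SNR grows. In the critical regime, the best rate lies where the delay exponent overtakes the channel exponent. In the other two, one kind of error dominates.

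We obtain every conclusion of \cite[Theorem~1]{KEJ}. That statement defines the optimal rate by an equation between the two exponents, and so presupposes that the equation has a solution. We recover it whenever this is so, and we also determine the optimal exponent when it is not.

\subsection{Outline of the Paper}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:delay} bounds the probability of delay violation. Section~\ref{sec:main} states the theorem. Section~\ref{sec:apps} applies it to three sources, and Section~\ref{sec:summary} concludes. The proofs are in the three appendices.

\subsection{Notations}

Logarithms are natural. The SNR is $\rho$, and $N:=\log\rho$. Unlabeled limits are taken as $N\to\infty$. We write $\N$ for the positive integers. The delay bound $D\ge2$ is an integer, and $\T:=\{1,\ldots,\lfloor D/2\rfloor\}$. The convex conjugate of $f$ is $f^*(x):=\sup_{\theta\in\R}\{\theta x-f(\theta)\}$. Exponents may equal $+\infty$.

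\section{System Model}\label{sec:model}

The model is that of \cite{KEJ}. We measure data in units of $N$ bits.

\subsection{Channel and Coding Model}

The code has duration $T\in\T$ and rate $R=rN$, so a codeword carries $rT$ units. Its error probability $\Pch(r,T)$ has the DMT exponent
\begin{equation}\label{eq:dmt}
\dch(r,T)=\lim\frac{-\log\Pch(r,T)}{N}.
\end{equation}
As in \cite{KEJ}, $\dch$ is continuous and nonincreasing in $r\in[0,\rmax]$ and nondecreasing in $T$, and $\rmax$ is its smallest zero in $r$.

\subsection{Smoothly-Scaling Bit-Arrival Process}

For each $N$, the amounts $X_t\ge0$ arriving in timeslots $t\in\Z$ are i.i.d.\ with mean $\lambda\in(0,\rmax)$. We suppress their dependence on $N$ and put $S_\ell:=X_1+\cdots+X_\ell$.

\begin{defn}
Let $g$ be a positive function with $g(N)\to\infty$, and write $n:=g(N)$. The source is \emph{$g$-smoothly-scaling} if, for every $\theta\in\R$,
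\begin{equation}
\Lambda_N(\theta):=\frac1n\log E\bigl[e^{n\theta X_1}\bigr]\to\Lambda(\theta)\in\R\cup\{\infty\},
\end{equation}
where $\Lambda$ is finite near $0$, differentiable in the interior of its effective domain, and \emph{steep}: $|\Lambda'|\to\infty$ at any finite endpoint of that domain.\footnote{In \cite{KEJ} it is also assumed that $g$ is continuous and strictly increasing, that $g(N)/\log N\to\infty$, and that $\Lambda$ is lower-semicontinuous. We do not need these assumptions.}
\end{defn}

The function $\Lambda$ is convex, $\Lambda(0)=0$, and Jensen's inequality gives $\Lambda(\theta)\ge\lambda\theta$ for all $\theta$. Hence $\Lambda'(0)=\lambda$, and for $x\ge\lambda$ the supremum defining $\Lambda^*(x)$ can be restricted to $\theta\ge0$. We need the following lower bound for one timeslot.

\begin{prop}\label{prop:slot}
If $\lambda<x<y$, then
\[
\limsup\frac{-\log P(X_1>x)}{n}\le\Lambda^*(y).
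\]
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:slot}.\end{IEEEproof}

\subsection{Performance Measure and System Objective}

Let $r>\lambda$. At each time $mT$, $m\in\Z$, after the arrivals of that timeslot, a batch of the oldest $rT$ units leaves the buffer. If less is present, everything leaves. The batch is decoded at time $(m+1)T$. In steady state, the backlog just after the batch at time $mT$ is
\[
Q_{mT}=\sup_{j\le m}\Bigl\{\sum_{jT<t\le mT}X_t-(m-j)rT\Bigr\}.
\]
By the strong law of large numbers, this supremum is almost surely attained, and $Q_{jT}=0$ at any maximizer $j$. In particular, some batch at or before time $0$ leaves the buffer empty.

A bit that arrives in timeslot $s$ is \emph{late} if its batch is decoded after time $s+D$. Let $F_s$ be the fraction of the arrivals of timeslot $s$ that are late, with $F_s=0$ if $X_s=0$. The probability of delay violation of \cite[Appendices~B and~E]{KEJ} refers to a uniformly chosen bit of a uniformly chosen phase, that is,
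\begin{equation}\label{eq:pdv}
\Pdv(r,T):=\frac1T\sum_{s=0}^{T-1}E[F_s].
\end{equation}
Since $E[F_s]$ has period $T$, any $T$ consecutive timeslots give the same average. The objective is to maximize, over $r\in(\lambda,\rmax)$ and $T\in\T$, the decay rate of
\begin{equation}\label{eq:ptot}
\Pt:=\Pch+(1-\Pch)\Pdv .
\end{equation}

\section{Asymptotic Analysis of Delay Violation}\label{sec:delay}

Fix $T\in\T$ and $r>\lambda$. Put $\Delta:=D+1-2T\ge1$ and
\[
\cL:=\{\ell\in\N: T\mid \ell+\Delta\},\qquad
a_\ell(r):=r\,\frac{\ell+\Delta}{\ell}.
\]
If $\ell+\Delta=mT$, then $a_\ell(r)$ is the arrival rate at which $\ell$ timeslots exactly fill $m$ batches. The following bound is the only fact about the queue that we use.

\begin{lem}\label{lem:count}
For every $N$,
\begin{equation}\label{eq:upper}
\Pdv(r,T)\le\sum_{\ell\in\cL}P\bigl(S_\ell>\ell a_\ell(r)\bigr),
\end{equation}
and, for every $\ell\in\cL$ and $x>a_\ell(r)$,
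\begin{equation}\label{eq:lower}
\Pdv(r,T)\ge\frac1T\Bigl(1-\frac{a_\ell(r)}{x}\Bigr)P(X_1>x)^\ell .
\end{equation}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:delay}.\end{IEEEproof}

Define
\begin{align}
I(r,T)&:=\min_{\ell\in\cL}\ \ell\,\Lambda^*\bigl(a_\ell(r)\bigr)\nonumber\\
&\phantom{:}=\min_{\ell\in\cL}\ \sup_{\theta\ge0}\,\bigl\{\theta r(\ell+\Delta)-\ell\Lambda(\theta)\bigr\}.\label{eq:I}
\end{align}
With $k=D\bmod T$, the set $\cL$ consists of the positive numbers $tT+T-1-k$, $t=0,1,\ldots$, so this is the function $I$ of \cite{KEJ}.

Since $\Lambda'(0)<r$, there are $\theta_0>0$ and $\epsilon>0$ with
\begin{equation}\label{eq:drift}
\theta_0r-\Lambda(\theta_0)>\epsilon .
\end{equation}
The $\ell$th term of \eqref{eq:I} is therefore at least $\epsilon\ell$, so the minimum is attained and is positive. Dividing \eqref{eq:I} by $r$ and using $\Lambda(\theta)\ge0$ for $\theta\ge0$, we see that
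\begin{equation}\label{eq:mono}
I(r,T)/r\ \text{ is positive and nondecreasing in } r>\lambda .
\end{equation}

\begin{lem}\label{lem:exp}
For $T\in\T$ and $\lambda<r<r'$,
\begin{align}
\liminf\frac{-\log\Pdv(r,T)}{n}&\ge I(r,T),\label{eq:expA}\\
\limsup\frac{-\log\Pdv(r,T)}{n}&\le I(r',T).\label{eq:expB}
\end{align}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:delay}.\end{IEEEproof}

Thus the delay exponent equals $I(r,T)$ wherever $I$ is right-continuous in $r$. At a jump it can be larger (Section~\ref{sec:binom}), but the two bounds suffice for the theorem.\footnote{Rounding the batch size to whole bits replaces $r$ by $r+o(1)$ in Lemma~\ref{lem:count}. The strict inequalities in the proof of Lemma~\ref{lem:exp} absorb this change.}

\section{Main Result: Optimal Exponent of the Total Probability of Error}\label{sec:main}

In the theorem, suprema are over $r\in(\lambda,\rmax)$ and $T\in\T$. Where a limit involving $\Pt$ does not exist, it may be read as either the lower or the upper limit.

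\begin{thm}[cf.\ {\cite[Theorem~1]{KEJ}}]\label{thm:main}
Let the source be $g$-smoothly-scaling.

\underline{Case 1}: Suppose $g(N)/N\to\gamma\in(0,\infty)$. Put
\begin{equation}\label{eq:rstar}
r^*(T):=\inf\{r\in(\lambda,\rmax):\gamma I(r,T)\ge\dch(r,T)\}.
\end{equation}
Let $T^*$ maximize $\dch(r^*(T),T)$ over $\T$, and let $r^*:=r^*(T^*)$. Then
\begin{equation}\label{eq:dstar}
d^*:=\sup_{r,T}\ \lim\frac{-\log\Pt(r,T)}{N}=\dch(r^*,T^*).
\end{equation}
Any solution $r\in(\lambda,\rmax)$ of the balance equation
\begin{equation}\label{eq:balance}
\gamma I(r,T)=\dch(r,T)
\end{equation}
equals $r^*(T)$. In particular, if \eqref{eq:balance} is solvable for each $T$, as the formulation in \cite{KEJ} presupposes, then
\begin{gather*}
r^*(T)=\inf\{r\in(\lambda,\rmax):\gamma I(r,T)=\dch(r,T)\},\\
T^*=\arg\max_{T\in\T}I(r^*(T),T),\\
d^*=\dch(r^*,T^*)=\gamma I(r^*,T^*),
\end{gather*}
and the supremum in \eqref{eq:dstar} is attained at $(r^*,T^*)$, where the limit exists.

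\underline{Case 2}: Suppose $g(N)/N\to0$. Then
\[
\sup_{r,T}\ \lim\frac{-\log\Pt(r,T)}{g(N)}\le\max_{T\in\T}I(\rmax,T).
\]

\underline{Case 3}: Suppose $g(N)/N\to\infty$. Then
\[
\sup_{r,T}\ \lim\frac{-\log\Pt(r,T)}{N}\le\dch\bigl(\lambda,\lfloor D/2\rfloor\bigr).
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

\begin{note}\label{rem:tight}
The bounds in Cases 2 and 3 are in fact equalities. In Case~3, \eqref{eq:expA} and $I>0$ give $-\log\Pdv/N\to\infty$. So $\Pt$ has exponent $\dch(r,T)$, and we let $r\downarrow\lambda$. In Case~2, $-\log\Pch/n\to\infty$. So $\Pt$ has exponent at least $I(r,T)$, and we let $r\uparrow\rmax$, using that $I$ is lower-semicontinuous in $r$. To verify this last fact, fix $r_0>\lambda$ and $c<\infty$. One pair $(\theta_0,\epsilon)$ satisfies \eqref{eq:drift} for all $r\ge r_0$. Hence $\{r\ge r_0:I(r,T)\le c\}$ is a union of closed sets indexed by the finitely many $\ell\le c/\epsilon$.
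\end{note}

\section{Applications of the Result}\label{sec:apps}

The following examples take $g(N)=N$. They explain the form of our statements and are not used in the proofs.

\subsection{Compound Poisson Arrivals}

The applications in \cite{KEJ} use Poisson arrivals of exponentially distributed packets with mean size $1/\mu$. Here $\Lambda(\theta)=\mu\lambda\theta/(\mu-\theta)$ for $\theta<\mu$, and $\Lambda^*(x)=\mu(\sqrt x-\sqrt\lambda)^2$ for $x\ge0$. Thus
\[
I(r,T)=\mu\min_{\ell\in\cL}\Bigl(\sqrt{r(\ell+\Delta)}-\sqrt{\lambda\ell}\Bigr)^2 .
\]
As an infimum of continuous functions, $I$ is upper-semicontinuous in $r$, so it is continuous by Remark~\ref{rem:tight}. Its limit as $r\downarrow\lambda$ is at most $\mu\lambda(\sqrt{\ell+\Delta}-\sqrt\ell)^2$ for every $\ell\in\cL$, and is therefore zero. Hence $I-\dch$ changes sign on $(\lambda,\rmax)$, and \eqref{eq:balance} is solvable for every $T$ and every channel in the model.

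\subsection{Constant Arrivals}

If $X_t=\lambda$, then $\Lambda(\theta)=\lambda\theta$ and $I(r,T)=\infty$ for all $r>\lambda$. This source is smoothly scaling, yet \eqref{eq:balance} has no solution, so solvability does not follow from the hypotheses. Formulas \eqref{eq:rstar} and \eqref{eq:dstar} still apply. They give $r^*(T)=\lambda$ and $d^*=\dch(\lambda,\lfloor D/2\rfloor)$, in agreement with the separate discussion of constant traffic in \cite[Sec.~V-A]{KEJ}.

\subsection{Binomial Arrivals}\label{sec:binom}

Let $NX_t$ be binomial with parameters $N$ and $\lambda<1/16$, and put $c:=\log(1/\lambda)>4\log2$. On $[0,1]$, $\Lambda^*$ is the binary relative entropy with respect to $\lambda$, so $\Lambda^*(1)=c$ and $\Lambda^*(x)\ge cx-\log2$. Take $D=2$, $T=1$, and $r=1/2$, so that $a_\ell(r)=(\ell+1)/(2\ell)$. The term $\ell=1$ of \eqref{eq:I} equals $c$, and each term with $\ell\ge2$ is at least
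\[
\tfrac12(\ell+1)c-\ell\log2\ \ge\ c':=\tfrac32c-2\log2\ >\ c .
\]
Thus $I(1/2,1)=c$. However, the term $\ell=1$ of \eqref{eq:upper} is $P(X_1>1)=0$. Omitting it in the proof of \eqref{eq:expA} shows that the delay exponent is at least $c'$. So the equality stated in \cite[Lemma~2]{KEJ} can fail at a jump of $I$, and $r'$ cannot be replaced by $r$ in \eqref{eq:expB}. Theorem~\ref{thm:main} is unaffected.

\section{Summary and Future Work}\label{sec:summary}

A bit can be late only if some window of arrivals exceeds the batches available before its deadline. Conversely, a window overloaded in every timeslot makes a fixed fraction of its final arrivals late. These two facts, with elementary exponential estimates, prove the theorem of \cite{KEJ} in all three regimes.

Both facts hold along each sample path, and independence is used only to estimate the probabilities of the resulting events. It would be interesting to apply them to sources with memory, where the most likely overload need not be spread evenly over the window.

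\appendices

\section{Proof of Proposition~\ref{prop:slot}}\label{app:slot}

\begin{IEEEproof}
Assume $\Lambda^*(y)<\infty$, and let $b:=\sup\{\theta:\Lambda(\theta)<\infty\}$. On $[0,b)$, the derivative $\Lambda'$ is continuous and nondecreasing, and it starts at $\lambda<x$. If it never exceeded $x$, steepness would force $b=\infty$. Then $\Lambda(\theta)\le\theta x$ for all $\theta\ge0$, which gives $\Lambda^*(y)=\infty$. So $x<\Lambda'(\theta)<y$ for some $\theta\in(0,b)$, and for a small $h>0$,
\begin{equation}\label{eq:h}
\max\{\Lambda(\theta-h)+hx,\ \Lambda(\theta+h)-hy\}<\Lambda(\theta).
\end{equation}
The cases $X_1\le x$, $X_1>y$, and $x<X_1\le y$ are covered, in this order, by the three terms of
\begin{align*}
e^{n\theta X_1}\le{}& e^{n[(\theta-h)X_1+hx]}+e^{n[(\theta+h)X_1-hy]}\\
&+e^{n\theta y}\,\mathbf 1\{X_1>x\}.
\end{align*}
Take expectations. The left side becomes $e^{n\Lambda_N(\theta)}$, and by \eqref{eq:h} the first two terms on the right are $o(e^{n\Lambda_N(\theta)})$. Hence, for large $N$,
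\[
P(X_1>x)\ge\tfrac12e^{-n[\theta y-\Lambda_N(\theta)]}.
\]
The bracket tends to $\theta y-\Lambda(\theta)\le\Lambda^*(y)$.
\end{IEEEproof}

\section{Proof of the Results on Delay Violation}\label{app:delay}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:count}]
Compute \eqref{eq:pdv} over the $T$ timeslots $s$ with $T\le s+D\le2T-1$. The last of them is $s=-\Delta<0$. The batch at time $0$ is decoded at time $T$, and the next one at time $2T$. So a bit from any of these timeslots is late exactly when it is still in the buffer after the batch at time $0$.

For $\ell=mT-\Delta\in\cL$, let $W_\ell$ be the window of the $\ell$ timeslots $-mT<t\le-\Delta$. Up to time $0$, its arrivals can use only the $m$ batches at times $-(m-1)T,\ldots,0$. These have total capacity $mrT=\ell a_\ell(r)$.

\emph{Upper bound.} Suppose that a bit from one of our $T$ timeslots is late. Let $-mT\le0$ be the time of the last batch, up to time $0$, that left the buffer empty. The late bit arrived after that batch, so $\ell:=mT-\Delta$ is positive and belongs to $\cL$. The next $m$ batches were full. They carried only data that arrived after time $-mT$ and ahead of the late bit. Hence the arrivals in $W_\ell$ exceed $\ell a_\ell(r)$. Since $F_s\le1$, a union bound over $\ell$ gives \eqref{eq:upper}.

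\emph{Lower bound.} Write $a:=a_\ell(r)$. With probability $P(X_1>x)^\ell$, every timeslot of $W_\ell$ brings more than $x>a$ units. On this event, at least $(\ell-1)a$ units from $W_\ell$ precede the arrivals of timeslot $-\Delta$. Of the capacity $\ell a$, at most $a$ remains for these arrivals, so $F_{-\Delta}\ge1-a/x$. This gives \eqref{eq:lower}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:exp}]
For $\theta\ge0$, the Chernoff bound gives
\[
P\bigl(S_\ell>\ell a_\ell(r)\bigr)\le e^{-n\ell[\theta a_\ell(r)-\Lambda_N(\theta)]}.
\]
Fix $0<J<I(r,T)$, and take $\theta_0$ and $\epsilon$ from \eqref{eq:drift}. For each of the finitely many $\ell\le J/\epsilon$ in $\cL$, use a $\theta\geq0$ with $\ell[\theta a_\ell(r)-\Lambda(\theta)]>J$. For all other $\ell$, use $\theta_0$ and $a_\ell(r)>r$. For large $N$, \eqref{eq:upper} then gives
\[
\Pdv(r,T)\le\frac J\epsilon\,e^{-nJ}+\sum_{\ell>J/\epsilon}e^{-n\epsilon\ell}=O(e^{-nJ}).
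\]
Letting $J\uparrow I(r,T)$ proves \eqref{eq:expA}.

For \eqref{eq:expB}, take any $\ell\in\cL$ and any $x$ with $a_\ell(r)<x<a_\ell(r')$. By \eqref{eq:lower} and Proposition~\ref{prop:slot}, the upper limit is at most $\ell\Lambda^*(a_\ell(r'))$. Now minimize over $\ell$.
\end{IEEEproof}

\section{Proof of the Main Result}\label{app:main}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:ptot},
\begin{equation}\label{eq:max}
\max\{\Pch,\Pdv\}\le\Pt\le2\max\{\Pch,\Pdv\}.
\end{equation}

\underline{Case 1}: Fix $T$ and omit it from the notation. Let $e(r)$ be either the lower or the upper limit of $-\log\Pt(r)/N$. By \eqref{eq:dmt}, \eqref{eq:max}, and Lemma~\ref{lem:exp}, for every $r'>r$,
\[
\min\{\gamma I(r),\dch(r)\}\le e(r)\le\min\{\gamma I(r'),\dch(r)\}.
\]
Let $U$ be the set in \eqref{eq:rstar}, and let $u:=\inf U$. The set is nonempty, because $I$ is positive and nondecreasing by \eqref{eq:mono}, while $\dch(r)\to0$ as $r\uparrow\rmax$.

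For $r\in U$, the limit exists and equals $\dch(r)$. By continuity of $\dch$, it follows that $\sup_re(r)\ge\dch(u)$. Conversely, if $r\ge u$, then $e(r)\le\dch(r)\le\dch(u)$. If $r<u$, then $e(r)\le\gamma I(r')<\dch(r')$ for every $r'\in(r,u)$, and letting $r'\uparrow u$ again gives $e(r)\le\dch(u)$. Thus $\sup_re(r)=\dch(u)$, and maximizing over $T$ proves \eqref{eq:dstar}.

If $r_0$ solves \eqref{eq:balance}, then $r_0\in U$. For $\lambda<r<r_0$, \eqref{eq:mono} gives
\[
\gamma I(r)<\gamma I(r_0)=\dch(r_0)\le\dch(r),
\]
so $r\notin U$. Hence $r_0=u$, and the limit at $u$ exists and equals $\dch(u)=\gamma I(u)$. The remaining assertions of Case~1 follow.

\underline{Case 2}: Use $\Pt\ge\Pdv$ and \eqref{eq:expB} with $r'=\rmax$.

\underline{Case 3}: Use $\Pt\ge\Pch$, \eqref{eq:dmt}, and $\dch(r,T)\le\dch(\lambda,\lfloor D/2\rfloor)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{KEJ}
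S.~Kittipiyakul, P.~Elia, and T.~Javidi, ``High-SNR analysis of outage-limited communications with bursty and delay-limited information,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, Feb. 2009. arXiv:0809.1039.

\bibitem{BerryGallager}
R.~Berry and R.~Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~5, pp. 1135--1149, 2002.

\bibitem{Negi}
R.~Negi and S.~Goel, ``An information-theoretic approach to queuing in wireless channels with large delay bounds,'' in \emph{Proc. IEEE GLOBECOM}, vol.~1, 2004, pp. 116--122.

\bibitem{Bettesh}
I.~Bettesh and S.~Shamai, ``Optimal power and rate control for minimal average delay: The single-user case,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, pp. 4115--4141, 2006.

\bibitem{KEJconf}
S.~Kittipiyakul, P.~Elia, and T.~Javidi, ``Communicating bursty and delay-sensitive information over outage-limited channels,'' in \emph{Proc. Int. Zurich Seminar on Communications}, Mar. 2008.

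\bibitem{ZhengTse}
L.~Zheng and D.~Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, pp. 1073--1096, 2003.

\bibitem{BotDuf}
D.~D. Botvich and N.~G. Duffield, ``Large deviations, the shape of the loss curve, and economies of scale in large multiplexers,'' \emph{Queueing Systems}, vol.~20, pp. 293--320, 1995.

\bibitem{CouWeb}
C.~Courcoubetis and R.~Weber, ``Buffer overflow asymptotics for a buffer handling many traffic sources,'' \emph{J. Appl. Probab.}, vol.~33, pp. 886--903, 1996.

\bibitem{BigQueues}
A.~Ganesh, N.~O'Connell, and D.~Wischik, \emph{Big Queues}. Springer, 2004.

\bibitem{LikMaz}
N.~Likhanov and R.~R. Mazumdar, ``Cell loss asymptotics for buffers fed with a large number of independent stationary sources,'' \emph{J. Appl. Probab.}, vol.~36, pp. 86--96, 1999.

\bibitem{Loynes}
R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, pp. 497--520, 1962.

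\bibitem{Baruah}
S.~K. Baruah, L.~E. Rosier, and R.~R. Howell, ``Algorithms and complexity concerning the preemptive scheduling of periodic, real-time tasks on one processor,'' \emph{Real-Time Systems}, vol.~2, pp. 301--324, 1990.

\bibitem{Fidler}
M.~Fidler, ``An end-to-end probabilistic network calculus with moment generating functions,'' arXiv:cs/0507004, 2005.

\bibitem{Dembo}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd~ed. Springer, 1998.

\bibitem{Khisti}
A.~Khisti and S.~C. Draper, ``The streaming-DMT of fading channels,'' arXiv:1301.2180, 2013.

\end{thebibliography}
\end{document}
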